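\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PV}{PV_e}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathring{H}^1}

\title{Potential-vorticity-and-moisture inversion near the Laplacian:\\
a short proof of well-posedness and regularity at cloud edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the precipitating quasi-geostrophic model the pressure is recovered from potential vorticity and moisture by solving a nonlinear PDE whose coefficients jump at the unknown cloud edge. Remond-Tiedrez, Smith, and Stechmann proved that this PDE has a unique weak solution and that, for smooth data, its gradient is H\"older continuous across the edge. Their proof uses a variational principle and De Giorgi's theorem. We prove their theorem with neither. After multiplication by $4/3$ the PDE is a Poisson equation perturbed by a flux with Lipschitz constant $1/3$. Existence and uniqueness follow by contraction. Regularity follows from a comparison with harmonic functions, which succeeds because $\frac18+\frac13<\frac12$ and which gives the explicit exponent $1/16$. A separate argument, also free of De Giorgi's theorem, covers all values of the physical constants.
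\end{abstract}

\tableofcontents

\bigskip
\noindent\textbf{Note to the reader:}
The theorem is stated in Section~\ref{sec:intro}, and Section~\ref{sec:discuss} explains the idea and its sources. The complete proof consists of Sections~\ref{sec:background}--\ref{sec:wp} and the classical lemma proved in Appendix~\ref{sec:tools}. Section~\ref{sec:constants} is a supplement and is not used in that proof.

\section{Introduction and statement of the results}
\label{sec:intro}

Large-scale flow in the midlatitudes is organised by potential vorticity. In dry quasi-geostrophic theory one obtains the pressure, and from it the wind and temperature, by solving a Poisson equation with the potential vorticity as its source. The \emph{precipitating quasi-geostrophic} model of Smith and Stechmann \cite{SS17} adds water to this picture. Its state consists of an equivalent potential vorticity $\PV$ and a moist variable $M$, and the equation for the pressure differs inside and outside clouds.

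Let $q$ be the total water, measured from saturation. Let $H_u$ be the indicator of the unsaturated phase $\{q<0\}$ and let $H_s=1-H_u$. The pressure $p$ solves \emph{$\PV$-and-$M$ inversion},
\begin{equation}\label{eq:inv}
\Delta_h p+\partial_3\Big(\tfrac12(M+\partial_3p)H_u+(\partial_3p)H_s\Big)=\PV
\quad\text{on }\T,
\end{equation}
where $\Delta_h=\partial_1^2+\partial_2^2$. The sign of $q$ is that of $M-\partial_3p$, so the phases depend on the unknown. Remond-Tiedrez, Smith, and Stechmann \cite{RSS23} established well-posedness and regularity for \eqref{eq:inv}. Their proof suggests two questions.

\textbf{Question 1:} Can the moist inversion be solved simply by repeating the dry one?

\textbf{Question 2:} Can the continuity of $\nabla p$ at the cloud edge be proved without the theory of equations with measurable coefficients?

The answer to both is yes, and for the same reason. Equation \eqref{eq:inv} can be written as
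\begin{equation}\label{eq:near}
\Delta p=\nabla\cdot N(M,\nabla p)+\tfrac43\PV,
\qquad
N(m,\xi):=\tfrac13\big(-\xi_1,\,-\xi_2,\,|m-\xi_3|-m\big),
\end{equation}
and $N$ is $\frac13$-Lipschitz in $\xi$. From this we derive the main theorem of \cite{RSS23}, with an explicit value for the H\"older exponent. Below, $\Ho$ is the space of $H^1$ functions on $\T=(\R/2\pi\mathbb{Z})^3$ with mean zero, normed by $\|\nabla\cdot\|_{L^2}$, and $H^{-1}$ is its dual.

\begin{theorem}\label{thm:main}
Given $M\in L^2$ and $\PV\in H^{-1}$, equation \eqref{eq:inv} has exactly one weak solution $p\in\Ho$. If $M$ and $\PV$ are smooth, then
\begin{enumerate}
\item $p\in C^{1,\alpha}(\T)$ with $\alpha=1/16$, and
\item the phases $\{q<0\}$ and $\{q>0\}$ are open, and $p$ is smooth in each of them.
\end{enumerate}
There are smooth data for which $\nabla p$ is Lipschitz but not everywhere differentiable, so that $p\in C^{1,1}\setminus C^2$.
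\end{theorem}

The velocity, the equivalent potential temperature, and the water are Lipschitz functions of $(M,\nabla p)$, as Section~\ref{sec:background} shows. They too are therefore H\"older continuous across the cloud edge.

\section{Discussion: the idea, overview, and related literature}
\label{sec:discuss}

The difficulty in Theorem~\ref{thm:main} is item 1. Derivatives of $p$ solve a linear equation whose coefficients jump across a set about which nothing is known in advance. In \cite{RSS23} the solution is constructed by minimising a strongly convex energy. It is then shown to lie in $H^2$, the equation is differentiated, and on each ball a derivative of $p$ is compared with a solution of the homogeneous equation with the same rough coefficients. The decay of that comparison function comes from De Giorgi's theorem. One could shorten the text by quoting De Giorgi--Nash--Moser theory with forcing \cite[Theorem~8.24]{GT}, but the difficulty would then lie in the quotation. We know of no earlier proof of Theorem~\ref{thm:main} that avoids this theory.

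We compare instead with an ordinary harmonic function. Let $u$ be a difference quotient of $p$, and ignore the data for the moment. When the radius of a ball is divided by $4$, the $L^2$ norm of the gradient of a harmonic function is multiplied by at most $\frac18$. By \eqref{eq:near}, replacing $u$ by a harmonic function costs at most $\frac13$ of the $L^2$ norm of $\nabla u$. In three dimensions any total factor below $\frac12$ implies H\"older continuity, and
\[
\tfrac18+\tfrac13=\tfrac{11}{24}<\tfrac12 .
\]
The normalisation in \eqref{eq:near} matters. Without the factor $\frac43$ the perturbation has Lipschitz constant $\frac12$, which is enough for existence but not for this inequality.

The same constant $\frac13$ gives existence and uniqueness by contraction. Thus the energy, its convexity and lower semicontinuity, the separate $H^2$ estimate, the differentiated equation, and De Giorgi's theorem all drop out. Besides basic functional analysis we use only Poincar\'e's inequality in a ball, three facts about harmonic functions (Dirichlet's principle, the mean value property, and Weyl's lemma), and Campanato's criterion, which is proved in Appendix~\ref{sec:tools}.

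The tools are classical. Solving a strongly monotone equation by a rescaled contraction goes back to Zarantonello \cite{Z60}. Decay by harmonic replacement is due to Morrey and Campanato; see \cite{G83}. That H\"older estimates follow by perturbation when the eigenvalues of the coefficients are close together was found by Cordes \cite{C56}, and was developed for divergence-form systems by Koshelev \cite{KC85} and Kottas \cite{K87}; see also Campanato's theory of near operators \cite{C96}. Lemma~\ref{lem:holder} is a simple instance of this principle, and we do not claim the principle as ours. Our contribution is to observe that \eqref{eq:inv} lies within reach of its most elementary form. The formula for the flux in terms of a minimum and the sharpness example come from \cite{RSS23}. A different iteration for the inversion, Newton descent, is studied in \cite{RSS24}.

The short proof uses the coefficient $\frac12$ in \eqref{eq:inv}, which results from setting the physical constants to one. The method of \cite{RSS23} is insensitive to those constants. So that this feature is not lost, Section~\ref{sec:constants} treats arbitrary constants by a second argument, based on the mean value inequality. It starts from a two-phase identity known for the Bellman equation with two operators \cite{AM13,CDS,FR26}, an equation first studied in \cite{BE79}. The idea of estimating a product over the two phases is borrowed from the monotonicity formula of Alt, Caffarelli, and Friedman \cite{ACF84} and its anisotropic version \cite{ST}, although we use neither formula.

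\section{Background and the meaning of the inversion}
\label{sec:background}

We recall only what is needed from \cite{SS17,RSS23}. The velocity is $(-\partial_2p,\partial_1p,0)$. The equivalent potential temperature $\theta_e$ and the water $q$ are tied to $p$ and $M$ by
\[
\partial_3p=\theta_e-qH_u,\qquad M=\theta_e+q .
\]
Subtracting gives $M-\partial_3p=(1+H_u)q$. Hence $q$ and $M-\partial_3p$ have the same sign, and
\begin{equation}\label{eq:theta}
\begin{aligned}
\theta_e&=\tfrac12(M+\partial_3p)H_u+(\partial_3p)H_s
=\partial_3p+\tfrac12\min(M-\partial_3p,0)\\
&=\tfrac14\big(3\partial_3p+M-|M-\partial_3p|\big).
\end{aligned}
\end{equation}
Equation \eqref{eq:inv} says that $\nabla\cdot(\partial_1p,\partial_2p,\theta_e)=\PV$. A \emph{weak solution} is a function $p\in\Ho$ such that
\[
\int_{\T}(\partial_1p,\partial_2p,\theta_e)\cdot\nabla\phi=-\langle\PV,\phi\rangle
\quad\text{for all }\phi\in\Ho,
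\]
with $\theta_e$ given by \eqref{eq:theta}.

\textbf{Conventions.} An element of $H^{-1}$ is taken to annihilate constants. In particular, when $\PV$ is a function we take it to have mean zero. Weak solutions are then the same as distributional solutions in $\Ho$. We regard functions on $\T$ as periodic functions on $\R^3$, so the periods affect only the constants, which are denoted by $C$. Concentric balls are written $B_r$, and $\|f\|_r:=\|f\|_{L^2(B_r)}$.

\section{Fixed-point formulation and the basic inequality}
\label{sec:fixed}

The following lemma contains all that we need to know about the nonlinearity in order to prove existence, uniqueness, and H\"older continuity.

\begin{lemma}[The inversion is close to a Poisson equation]\label{lem:near}
Equations \eqref{eq:inv} and \eqref{eq:near} have the same weak solutions. Moreover $N(0,0)=0$ and
\begin{equation}\label{eq:lip}
|N(m,\xi)-N(m',\xi')|\leqslant\tfrac13|\xi-\xi'|+\tfrac23|m-m'| .
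\end{equation}
\end{lemma}

\begin{proof}
The last expression in \eqref{eq:theta} gives $\frac43(\partial_1p,\partial_2p,\theta_e)=\nabla p-N(M,\nabla p)$, which proves the equivalence. Inequality \eqref{eq:lip} holds because the absolute value is $1$-Lipschitz.
\end{proof}

\section{Well-posedness}
\label{sec:wp}

We prove the assertions of Theorem~\ref{thm:main} in the order in which they are stated, beginning with the answer to Question 1.

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
For $M\in L^2$ and $\PV\in H^{-1}$, equation \eqref{eq:inv} has a unique weak solution $p\in\Ho$.
\end{theorem}

\begin{proof}
For $p\in\Ho$ we have $N(M,\nabla p)\in L^2$. The Riesz representation theorem gives a unique $Tp\in\Ho$ with
\[
\int_{\T}\nabla Tp\cdot\nabla\phi=\int_{\T}N(M,\nabla p)\cdot\nabla\phi-\tfrac43\langle\PV,\phi\rangle
\quad\text{for all }\phi\in\Ho .
\]
Subtract the identities for $p$ and $\tilde p$ and take $\phi=Tp-T\tilde p$. By \eqref{eq:lip},
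\[
\|\nabla(Tp-T\tilde p)\|_{L^2}\leqslant\tfrac13\|\nabla(p-\tilde p)\|_{L^2}.
\]
So $T$ has a unique fixed point, and its fixed points are exactly the weak solutions of \eqref{eq:near}.
\end{proof}

The next lemma takes the place of De Giorgi's theorem.

\begin{lemma}[H\"older estimate by harmonic replacement]\label{lem:holder}
Let $u\in\Ho$ satisfy $\Delta u=\nabla\cdot G$, where $|G|\leqslant\frac13|\nabla u|+K$ almost everywhere for a constant $K$. Then $\|u\|_{C^{0,1/16}}\leqslant CK$.
\end{lemma}

\begin{proof}
Testing with $u$ gives $\|\nabla u\|_{L^2}\leqslant\|G\|_{L^2}\leqslant\frac13\|\nabla u\|_{L^2}+CK$. Hence $\|\nabla u\|_{L^2}\leqslant CK$.

Fix any centre and let $0<r\leqslant1$. Let $w$ be the harmonic function in $B_r$ with $u-w\in H^1_0(B_r)$. Testing $\Delta(u-w)=\nabla\cdot G$ with $u-w$, and using $|B_1|^{1/2}<3$, we get
\[
\|\nabla(u-w)\|_r\leqslant\|G\|_r\leqslant\tfrac13\|\nabla u\|_r+3Kr^{3/2}.
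\]
Since $|\nabla w|^2$ is subharmonic, its mean over $B_{r/4}$ is at most its mean over $B_r$. Together with Dirichlet's principle this gives
\[
\|\nabla w\|_{r/4}\leqslant\tfrac18\|\nabla w\|_r\leqslant\tfrac18\|\nabla u\|_r .
\]
Adding the two estimates, we find $\|\nabla u\|_{r/4}\leqslant\frac{11}{24}\|\nabla u\|_r+3Kr^{3/2}$. Because $3+\frac98=\frac{11}{24}\cdot9$, this is the same as
\[
\Phi(r/4)\leqslant\tfrac{11}{24}\Phi(r),
\qquad\text{where }\Phi(r):=\|\nabla u\|_r+9Kr^{3/2}.
\]
Now $\frac{11}{24}<4^{-9/16}$, since $12^8>2\cdot11^8$. Also $\Phi$ is nondecreasing and $\Phi(1)\leqslant CK$. Iterating, we obtain $\Phi(r)\leqslant CKr^{9/16}$ for $0<r\leqslant1$. Poincar\'e's inequality then yields
\[
\Big(\fint_{B_r}\Big|u-\fint_{B_r}u\Big|^2\Big)^{1/2}\leqslant Cr^{-1/2}\|\nabla u\|_r\leqslant CKr^{1/16},
\]
with $C$ independent of the centre. Lemma~\ref{lem:campanato} concludes the proof.
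\end{proof}

Difference quotients of $p$ satisfy the hypothesis of this lemma, which answers Question 2.

\begin{theorem}[H\"older continuity of the gradient]\label{thm:holder}
If $M$ is Lipschitz and $\PV$ is bounded, then the weak solution of \eqref{eq:inv} satisfies
\[
\|\nabla p\|_{C^{0,1/16}}\leqslant C\big(\|\nabla M\|_{L^\infty}+\|\PV\|_{L^\infty}\big).
\]
\end{theorem}

\begin{proof}
Fix $i\in\{1,2,3\}$ and write $D_tf:=\big(f(\cdot+te_i)-f\big)/t$ for $t>0$. We have $D_t\PV=\partial_iF_t$, where $F_t:=\int_0^1\PV(\cdot+ste_i)\,ds$. Applying $D_t$ to \eqref{eq:near} shows that $u:=D_tp\in\Ho$ solves $\Delta u=\nabla\cdot G$ with
\[
G:=D_t\big[N(M,\nabla p)\big]+\tfrac43F_te_i .
\]
By \eqref{eq:lip}, $|G|\leqslant\frac13|\nabla u|+K$ with $K:=\frac23\|\nabla M\|_{L^\infty}+\frac43\|\PV\|_{L^\infty}$. Lemma~\ref{lem:holder} gives $\|D_tp\|_{C^{0,1/16}}\leqslant CK$ for every $t$. As $t\to0$, $D_tp\to\partial_ip$ in $L^2$, and by the Arzel\`a--Ascoli theorem $\partial_ip$ obeys the same bound.
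\end{proof}

Once $\nabla p$ is continuous, each phase can be treated on its own.

\begin{cor}[Openness of the phases and smoothness within them]\label{cor:phases}
If $M$ and $\PV$ are smooth, then $\{q>0\}$ and $\{q<0\}$ are open and $p$ is smooth in both.
\end{cor}

\begin{proof}
The function $M-\partial_3p$ is continuous and has the sign of $q$, so both sets are open. In the sense of distributions, \eqref{eq:inv} gives
\[
\Delta p=\PV\ \text{ in }\{q>0\},
\qquad
\big(\Delta_h+\tfrac12\partial_3^2\big)p=\PV-\tfrac12\partial_3M\ \text{ in }\{q<0\}.
\]
After a dilation of $x_3$ in the second case, these are Poisson equations with smooth sources. Weyl's lemma shows that $p$ is smooth.
\end{proof}

For the last assertion we verify the example given in \cite{RSS23}.

\begin{example}[A corner in the gradient]\label{ex:corner}
Take $\PV=0$ and $M=\sin x_3-1/\pi$. The function $\max(-\sin x_3,0)-1/\pi$ has mean zero, so it equals $p'$ for some $p=p(x_3)\in\Ho$. Where $\sin x_3\geqslant0$ we have $M-p'=\sin x_3\geqslant0$, so $\theta_e=p'=-1/\pi$. Where $\sin x_3<0$ we have $M-p'=2\sin x_3<0$, so $\theta_e=\frac12(M+p')=-1/\pi$. Thus $\theta_e$ is constant and $p$ solves \eqref{eq:inv}. Its derivative is Lipschitz and has a corner at $x_3=0$.
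\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:exist} gives existence and uniqueness, Theorem~\ref{thm:holder} gives item 1, Corollary~\ref{cor:phases} gives item 2, and Example~\ref{ex:corner} gives the final statement.
\end{proof}

\section{Restoring the physical constants}
\label{sec:constants}

This section is not needed for Theorem~\ref{thm:main}. Let $N_u>N_s>0$ be the buoyancy frequencies of the two phases. After a dilation of $x_3$ and a rescaling of the data, the dimensional inversion of \cite[Appendix~C]{RSS23} reads
\begin{equation}\label{eq:kappa}
\Delta p+\kappa\,\partial_3\min(M-\partial_3p,0)=\PV,
\qquad \kappa:=1-N_s^2/N_u^2\in(0,1),
\end{equation}
on a torus with arbitrary periods. Equation \eqref{eq:inv} is the case $\kappa=\frac12$. The nonlinear flux in \eqref{eq:kappa} is $\kappa$-Lipschitz in $\nabla p$, so the proof of Theorem~\ref{thm:exist} gives a unique weak solution for $M\in L^2$ and $\PV\in H^{-1}$.

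For $\kappa$ near $1$ the equation is too far from the Laplacian for Lemma~\ref{lem:holder}. We show instead that on each ball it is close to one of two constant-coefficient equations. From now on the data are smooth. Constants may depend on $\kappa$ and on the data, but not on the centre of a ball, and suprema are essential suprema.

The difference quotients $u=D_tp$ solve $\Delta u=\nabla\cdot G$ with $|G|\leqslant\kappa|\nabla u|+C$. Testing with $u$ bounds them in $\Ho$, so $p\in H^2$. Put
\[
v:=\partial_3p-M\in H^1,\qquad v^\pm:=\max(\pm v,0),\qquad
L:=\nabla\cdot(A\nabla\,\cdot\,),\qquad A:=\operatorname{diag}(1,1,1-\kappa).
\]
Equation \eqref{eq:kappa} then takes either of the forms
\begin{equation}\label{eq:two}
\Delta p=\PV+\kappa\,\partial_3v^+,
\qquad
Lp=\PV-\kappa\,\partial_3M+\kappa\,\partial_3v^- .
\end{equation}
We begin with a version of Kato's inequality \cite{K72}.

\begin{lemma}[A mean value inequality for each phase]\label{lem:mean}
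Let $E^-_\rho(x):=B_\rho(x)$ and $E^+_\rho(x):=x+A^{1/2}B_\rho(0)$. For almost every $x$ and every $\rho>0$,
\begin{equation}\label{eq:mean}
v^\pm(x)\leqslant\fint_{E^\pm_\rho(x)}v^\pm+C\rho^2 .
\end{equation}
In particular $v$ is bounded.
\end{lemma}

\begin{proof}
Applying $\partial_3$ to the first equation in \eqref{eq:two} gives
\[
Lv^+-\Delta v^-=g:=\partial_3\PV-\Delta M .
\]
Test this with $\eta_\varepsilon\phi$, where $0\leqslant\phi\in C_c^\infty(\R^3)$ and $\eta_\varepsilon:=\min(v^+/\varepsilon,1)$. Almost everywhere we have $\nabla v^-\cdot\nabla(\eta_\varepsilon\phi)=0$ and $A\nabla v^+\cdot\nabla\eta_\varepsilon\geqslant0$. Therefore
\[
\int\eta_\varepsilon A\nabla v^+\cdot\nabla\phi\leqslant\|g\|_{L^\infty}\int\phi .
\]
Letting $\varepsilon\to0$ gives $Lv^+\geqslant-\|g\|_{L^\infty}$, and hence $\Delta v^-=Lv^+-g\geqslant-2\|g\|_{L^\infty}$. The substitution $y\mapsto A^{1/2}y$ turns $L$ into $\Delta$. After adding a quadratic, \eqref{eq:mean} is thus the mean value inequality for subharmonic functions, valid at every Lebesgue point. Taking $\rho=1$ bounds $v$.
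\end{proof}

The functions $v^+$ and $v^-$ are never positive at the same point, and this forces their suprema to have a decaying product.

\begin{lemma}[On every ball one phase is small]\label{lem:small}
There is $\alpha=\alpha(\kappa)\in(0,1)$ such that, for every ball of radius $r\leqslant1$,
\[
\min\Big(\sup_{B_r}v^+,\ \sup_{B_r}v^-\Big)\leqslant Cr^\alpha .
\]
\end{lemma}

\begin{proof}
Put $\lambda:=\frac14\sqrt{1-\kappa}$ and $\gamma:=1-4\lambda^3\in(\frac{15}{16},1)$. For one choice of sign, $v^\pm$ vanishes on at least half of $B_{\lambda r}$. For $x\in B_{\lambda r}$ we have
\[
B_{\lambda r}\subset B_{2\lambda r}(x)\subset E^\pm_{r/2}(x)\subset B_{r/2}(x)\subset B_r .
\]
So $v^\pm$ vanishes on a fraction at least $\frac12(2\lambda)^3=4\lambda^3$ of $E^\pm_{r/2}(x)$. For this sign, \eqref{eq:mean} gives
\[
\sup_{B_{\lambda r}}v^\pm\leqslant\gamma\sup_{B_r}v^\pm+C_0r^2 .
\]
Define the nondecreasing functions $S_\pm(r):=\sup_{B_r}v^\pm+2C_0r^2$. Since $1+2\lambda^2\leqslant2\gamma$, at least one of them satisfies $S_\pm(\lambda r)\leqslant\gamma S_\pm(r)$. Whichever it is,
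\[
(S_+S_-)(\lambda r)\leqslant\gamma\,(S_+S_-)(r).
\]
Define $\alpha\in(0,1)$ by $\lambda^{2\alpha}=\gamma$. Since $v$ is bounded, iteration gives $(S_+S_-)(r)\leqslant Cr^{2\alpha}$, and the claim follows.
\end{proof}

We finish with Campanato's proof of the Schauder estimate, allowing the operator to change from ball to ball.

\begin{theorem}[Regularity for all physical constants]\label{thm:kappa}
Let $\kappa\in(0,1)$ and let $M$ and $\PV$ be smooth. The weak solution of \eqref{eq:kappa} belongs to $C^{1,\alpha}$, with $\alpha$ as in Lemma~\ref{lem:small}. The phases $\{v>0\}$ and $\{v<0\}$ are open, and $p$ is smooth in each.
\end{theorem}

\begin{proof}
Let $r\leqslant1$. A bounded function on $B_r$ is the divergence of a field of size $O(r)$, obtained by integrating in $x_1$. So \eqref{eq:two} and Lemma~\ref{lem:small} show that $\mathcal{L}p=\nabla\cdot G$ in $B_r$, with $|G|\leqslant Cr^\alpha$, for some $\mathcal{L}\in\{\Delta,L\}$. Let $w$ solve $\mathcal{L}w=0$ with $p-w\in H^1_0(B_r)$. Testing with $p-w$ gives $\|\nabla(p-w)\|_r\leqslant Cr^{3/2+\alpha}$.

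Set $\Omega(r):=r^{-3/2}\min_{\xi\in\R^3}\|\nabla p-\xi\|_r$, and let $\xi$ attain the minimum. Up to a fixed dilation of $x_3$, the components of $\nabla w-\xi$ are harmonic. The interior gradient estimate for harmonic functions gives
\[
\sup_{B_{r/2}}|\nabla^2w|\leqslant Cr^{-5/2}\|\nabla w-\xi\|_r\leqslant Cr^{-1}\big(\Omega(r)+r^\alpha\big).
\]
Comparing $\nabla p$ with the value of $\nabla w$ at the centre, we obtain for $0<\tau\leqslant\frac12$
\[
\Omega(\tau r)\leqslant C_1\tau\,\Omega(r)+C\tau^{-3/2}r^\alpha .
\]
Fix $\tau$ with $C_1\tau\leqslant\frac12\tau^\alpha$. Then $\psi(r):=r^{-\alpha}\Omega(r)$ satisfies $\psi(\tau r)\leqslant\frac12\psi(r)+C$. It is bounded on $[\tau,1]$, hence on $(0,1]$, uniformly in the centre. Lemma~\ref{lem:campanato} gives $\nabla p\in C^{0,\alpha}$. The remaining assertions follow from \eqref{eq:two} as in Corollary~\ref{cor:phases}.
\end{proof}

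\appendix

\section{A tool from regularity theory}
\label{sec:tools}

For completeness we include the usual proof of Campanato's criterion \cite{C63}. Write $f_{x,r}:=\fint_{B_r(x)}f$.

\begin{lemma}[Decay of mean oscillation implies H\"older continuity]\label{lem:campanato}
Let $\alpha\in(0,1)$ and let $f\in L^2(\T)$ have mean zero. Suppose that
\[
\Big(\fint_{B_r(x)}|f-f_{x,r}|^2\Big)^{1/2}\leqslant Dr^\alpha
\quad\text{for all $x$ and all $0<r\leqslant1$.}
\]
Then $f$ has a representative with $\|f\|_{C^{0,\alpha}}\leqslant C(\alpha)D$.
\end{lemma}

\begin{proof}
If $|x-y|\leqslant r/2$, then $B_{r/2}(y)\subset B_r(x)$, so $|f_{y,r/2}-f_{x,r}|\leqslant8Dr^\alpha$. Taking $y=x$ and summing over the radii $2^{-k}r$ gives $|f(x)-f_{x,r}|\leqslant CDr^\alpha$ at every Lebesgue point $x$. For Lebesgue points $x,y$ with $r:=2|x-y|\leqslant1$, we conclude that
\[
|f(x)-f(y)|\leqslant|f(x)-f_{x,r}|+|f_{x,r}-f_{y,r/2}|+|f_{y,r/2}-f(y)|\leqslant CD|x-y|^\alpha .
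\]
Thus $f$ has a continuous representative with H\"older seminorm at most $CD$. It has mean zero, so it vanishes somewhere, and its supremum is also at most $CD$.
\end{proof}

\end{document}
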